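\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[top=25mm, bottom=30mm, left=30mm, right=30mm]{geometry}
\newtheorem{Thm}{\bf Theorem}[section]
\newtheorem{Lem}[Thm]{\bf Lemma}
\newtheorem{Pro}[Thm]{\bf Proposition}
\newtheorem{ThmA}{\bf Theorem}
\renewcommand{\theThmA}{\Alph{ThmA}}
\newtheorem{CorA}[ThmA]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{Exa}[Thm]{\bf Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
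\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\title{\bf\Large Quasi-normalizers in tensor products of biexact\\
von Neumann algebras with arbitrary von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $N$ and $B$ be $\sigma$-finite von Neumann algebras of any type, where $N$ is biexact and has the weak$^*$ completely bounded approximation property. We prove that if $A\subset N\ovt B$ is with expectation and amenable relative to $B$, then $A$ intertwines into $B$ or the quasi-normalizer of $A$ is amenable relative to $B$. This strengthens Isono's theorem on normalizers in continuous cores of tensor products with free quantum group factors, and extends the Popa--Vaes dichotomy to quasi-normalizers and to actions on arbitrary von Neumann algebras. In the proof, weakly compact actions are replaced by a weak containment of standard forms, which we deduce from a completely bounded projection.
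\end{abstract}

\section{\bf Introduction}

An inclusion $A\subset M$ of von Neumann algebras is \textit{with expectation} if there is a faithful normal conditional expectation from $M$ onto $A$. Such an $A$ is a \textit{Cartan subalgebra} if it is maximal abelian and its normalizer $\cN_M(A)$ generates $M$.

Voiculescu proved that free group factors have no Cartan subalgebras \cite{Vo95}. Ozawa and Popa showed that they are even \textit{strongly solid}: the normalizer of a diffuse amenable subalgebra generates an amenable algebra \cite{OP07}. Popa and Vaes found the relative form of this result \cite{PV11,PV12}. If a weakly amenable biexact group $\Gamma$ acts on a tracial algebra $B$ preserving the trace, and $A\subset B\rtimes\Gamma$ is amenable relative to $B$, then $A$ intertwines into $B$ or its normalizer is amenable relative to $B$. Ding and Peterson later defined biexactness for von Neumann algebras, and proved strong solidity for \textit{finite} biexact algebras with the weak$^*$ completely bounded approximation property (W$^*$CBAP) \cite{DP23}. See \cite{Di24} for a related dichotomy in tracial tensor products, with an approximation property imposed on the coefficient algebra.

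In type III, strong solidity is known for free Araki--Woods factors \cite{BHV15}, free quantum group factors \cite{Ca18} and $q$-Araki--Woods factors \cite{Is26}. These results allow no coefficient algebra $B$. Actions on abelian algebras were treated in \cite{HV12}. For tensor products, the closest result to ours is Isono's theorem \cite[Theorem A]{Is16}. It gives the Popa--Vaes alternative for normalizers of amenable subalgebras in finite corners of the continuous core of $L^\infty(\G)\ovt B$. There $B$ is a type III$_1$ factor, and the discrete quantum group $\widehat{\G}$ is bi-exact and centrally weakly amenable with Cowling--Haagerup constant $1$.

In this article we remove the quantum group, the centrality, the value of the constant and the condition on $B$, and we only ask for relative amenability of $A$. We also enlarge the normalizer. The \textit{quasi-normalizer} and the \textit{stable normalizer} of $A\subset M$ are
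\begin{align*}
\mathcal{QN}_M(A)&:=\Big\{x\in M \Bigm| Ax\subset\sum_{i=1}^n x_iA \text{ and } xA\subset\sum_{i=1}^n Ax_i\text{ for some }x_1,\dots,x_n\in M\Big\},\\
s\cN_M(A)&:=\{x\in M\mid xAx^*\subset A\text{ and }x^*Ax\subset A\}.
\end{align*}
Both contain $\cN_M(A)$. We write $\cQ_M(A)$ for the von Neumann algebra generated by these two sets. The other notions below are recalled in Section \ref{sec-pre}.

\begin{ThmA}\label{thmA}
Let $N$ and $B$ be $\sigma$-finite von Neumann algebras and put $M:=N\ovt B$. Assume that $N$ is biexact and has the W$^*$CBAP. Let $p\in M$ be a nonzero projection, and $A\subset pMp$ a von Neumann subalgebra with expectation which is amenable relative to $B$. Then at least one of the following holds.
\begin{itemize}
\item[$\rm(i)$] We have $A\preceq_M B$.
\item[$\rm(ii)$] The von Neumann algebra $\cQ_{pMp}(A)$ is amenable relative to $B$.
\end{itemize}
\end{ThmA}

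The assumptions on $N$ hold for free quantum group factors, free Araki--Woods factors and von Neumann algebras of hyperbolic groups \cite{DP23,DFY13,HR10,Oz07}, and they pass to subalgebras with expectation.

For $B=\C$, the theorem says that \textit{every diffuse amenable subalgebra of $N$ with expectation has an amenable quasi-normalizer}. This was known for free group factors and free Araki--Woods factors, by $1$-bounded entropy and strong convergence of random matrices \cite{HJK23,HJKN24}. To our knowledge it is new for general hyperbolic groups and for general free quantum groups.

The next corollary transfers Theorem \ref{thmA} to continuous cores $C_\varphi(M):=M\rtimes_{\sigma^\varphi}\R$ and to crossed products.

\begin{CorA}\label{corB}
Let $B$ be a $\sigma$-finite von Neumann algebra. The alternative in Theorem \ref{thmA} remains true when $B\subset M$ is replaced by either of the following inclusions.
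\begin{itemize}
\item[$(1)$] $C_{\varphi_B}(B)\subset C_{\varphi_N\otimes\varphi_B}(N\ovt B)$, where $N$ is biexact with the W$^*$CBAP, $\varphi_N$ and $\varphi_B$ are faithful normal states, and $\varphi_N$ is almost periodic.
\item[$(2)$] $B\subset B\rtimes\Gamma$, for any action of a countable weakly amenable biexact group $\Gamma$.
\end{itemize}
\end{CorA}

Item (1) contains \cite[Theorem A]{Is16}. Indeed Haar states are almost periodic, and weak amenability of $\widehat{\G}$ gives the W$^*$CBAP. Bi-exactness of $\widehat{\G}$ gives condition (AO)$^+$, hence biexactness of $L^\infty(\G)$ by \cite{DP23}.

For the absence of Cartan subalgebras, biexactness can be weakened.

\begin{ThmA}\label{thmC}
Let $N$ be a $\sigma$-finite properly proximal von Neumann algebra with the W$^*$CBAP. Then $N\ovt B$ has no Cartan subalgebras, for any nonzero $\sigma$-finite von Neumann algebra $B$.
\end{ThmA}

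Non-amenable biexact factors are properly proximal \cite{DP23}, so this contains \cite[Corollary B]{Is16}. It also covers $q$-Gaussian factors of infinite dimensional Hilbert spaces, which are not biexact for $q\neq0$ \cite{Av11,DP23}.

We show in Subsection \ref{sec-sharp} that Theorem \ref{thmA} fails without the W$^*$CBAP, that it fails for one-sided quasi-normalizers, and that Corollary \ref{corB}(1) fails without almost periodicity. We do not treat crossed products by quantum groups. Theorem \ref{thmA} also does not cover those factors in \cite{Is26} which are not biexact.

As in \cite{OP07,Oz10,PV12}, the proof first applies approximation maps and then a boundary condition, which we use in the form developed in \cite{BIP18,DKP22,DP23}. There are two new points. First, we do not construct almost invariant vectors for the normalizer. The W$^*$CBAP gives a completely bounded projection in an ultrapower, and a theorem of Christensen--Sinclair, Pisier and Haagerup turns it into a conditional expectation. This needs neither traces nor continuous cores, and it leads to a dichotomy for pairs of commuting representations (Theorem \ref{thm-dichotomy}). Second, we apply this dichotomy to a bimodule built from an amalgamated free product over $A$, whose endomorphisms detect the whole quasi-normalizer.

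Section \ref{Preliminaries-end} contains the proofs of the results above, after the preliminaries in Section \ref{sec-pre} and the general dichotomy in Section \ref{sec-weak}.

\section{\bf Preliminaries}\label{sec-pre}

\subsection{\bf Bimodules and basic constructions}

We write $L^2(M)$ for the standard form of $M$, $J$ for its conjugation, $\odot$ for the algebraic tensor product, and $\prec$ for weak containment of bimodules. For a right $A$-module $H$, let $\cL(H_A)$ be the commutant of the right action. A u.c.p.\ map which is multiplicative on a C$^*$-subalgebra is bimodular over it. We use this fact freely.

A faithful normal conditional expectation $E_A\colon M\to A$ gives an inclusion of $A$-bimodules $L^2(A)\subset L^2(M)$, with Jones projection $e_A$. The \textit{basic construction} is $M_1=\langle M,A\rangle:=\cL(L^2(M)_A)$. We identify
$$e_AM_1e_A=A,\qquad e_AL^2(M_1)e_A=L^2(A),\qquad L^2(M_1)e_A=L^2(M),$$
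the last as $M_1$-$A$-bimodules. Let $\rT$ be the canonical operator valued weight from $M_1$ to $M$, so that $\rT(xe_Ay)=xy$ for $x,y\in M$. Let $Z,Y_1,\dots,Y_n\in M_1$ be such that $\rT(Z^*Z)$ and all $\rT(Y_i^*Y_i)$ are bounded. Then
\begin{equation}\label{eq-CS}
\big[\rT(Y_i^*Z)\rT(Z^*Y_k)\big]_{i,k}\leq\|\rT(Z^*Z)\|\,\big[\rT(Y_i^*Y_k)\big]_{i,k}
\quad\text{and}\quad Z^*e_A=\rT(Z^*e_A)e_A .
\end{equation}
The first formula is the Cauchy--Schwarz inequality, and the second is \cite[Proposition 2.5]{HI15}.

For relative tensor products we refer to \cite[Section IX.3]{Ta}. They are associative, and functorial for bounded module maps. For a right $A$-module $H$, the space $H\otimes_AL^2(M)$ is the separated completion of $H\odot M$ for
$$\langle\xi\otimes y,\xi'\otimes y'\rangle=\langle\xi E_A(yy'^*),\xi'\rangle .$$
For a left $A$-module $H$, the space $L^2(M)\otimes_AH$ is obtained in the same way from $M\odot H$ and $\langle y\otimes\xi,y'\otimes\xi'\rangle=\langle E_A(y'^*y)\xi,\xi'\rangle$.

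\subsection{\bf Completely bounded projections and ultrapowers}

\begin{Thm}\label{thm-projection}
Let $\cA\subset\cR$ be a unital inclusion of arbitrary von Neumann algebras.
\begin{itemize}
\item[$(1)$] If there is a completely bounded projection from $\cR$ onto $\cA$, then there is a (not necessarily normal) conditional expectation from $\cR$ onto $\cA$.
\item[$(2)$] If there is such a conditional expectation, then $L^2(\cA)\prec L^2(\cR)$ as $\cA$-bimodules.
\end{itemize}
\end{Thm}

Item (1) is due to Christensen and Sinclair \cite{CS95}, and to Pisier and Haagerup; see \cite{Pi95} for the semifinite case and \cite[Chapters 22 and 23]{Pi20} in general. Item (2) is proved in \cite[Appendix]{BMO19}.

We also use the \textit{Groh--Raynaud ultrapower} \cite{Ra02}. Let $\cN$ be a von Neumann algebra and $\cU$ an ultrafilter on any set. The dual $\cR$ of the Banach space ultrapower $(\cN_*)^{\cU}$ is a von Neumann algebra. It contains the C$^*$-ultrapower of $\cN$ as a $\sigma$-weakly dense subalgebra, with pairing $\lim_{\cU}\omega_i(X_i)$. Its standard form is the Hilbert space ultrapower $L^2(\cN)^{\cU}$, with the ultrapower of $J$ as conjugation.

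\subsection{\bf Biexactness and the W$^*$CBAP}

A von Neumann algebra $N$ has the \textit{W$^*$CBAP} if there is a net of normal finite rank maps $\psi_i\colon N\to N$ with $\sup_i\|\psi_i\|_{\rm cb}<\infty$ and $\psi_i\to\id_N$ point $\sigma$-weakly. In this case $\psi_i\otimes\id_B\to\id$ point $\sigma$-weakly on $N\ovt B$ for every $B$, since $N_*\odot B_*$ is dense in the predual.

The following notions are taken from \cite{DKP22,DP23}. The \textit{$N$-topology} on $\B(L^2(N))$ is a locally convex topology whose continuous functionals are the bounded functionals $\omega$ such that $\omega(aTb)$ is separately normal in $a,b\in N$ for every $T$ \cite[Section 3]{DP23}. The $N'$-topology is defined likewise. Let $\K^{\infty,1}(N)$ be the closure of the compact operators $\K(L^2(N))$ under both topologies, and put
$$\bS(N):=\{T\in\B(L^2(N))\mid[T,a]\in\K^{\infty,1}(N)\text{ for all }a\in N'\}\supset N .$$
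The algebra $N$ is \textit{biexact} if there are nets of u.c.p.\ maps $\alpha_k\colon N\to\M_{n(k)}$ and $\beta_k\colon\M_{n(k)}\to\bS(N)$ such that $\beta_k\alpha_k(x)\to x$ in the $N$-topology for all $x\in N$. It is \textit{properly proximal} if there is no conditional expectation $\bS(Nz)\to Nz$ for any nonzero central projection $z$. In particular, a properly proximal algebra has no amenable direct summand.

\begin{Lem}\label{lem-boundary}
Let $\Theta\colon\B(L^2(N))\to\B(H)$ be a u.c.p.\ map which vanishes on $\K(L^2(N))$, and whose restrictions to $N$ and $N'$ are normal $*$-homomorphisms. Then $\Theta(\bS(N))$ commutes with $\Theta(N')$. If $N$ is biexact, then $\Theta|_N$ extends to a u.c.p.\ map from $\B(L^2(N))$ into the $\sigma$-weak closure of $\Theta(\bS(N))$.
\end{Lem}
\begin{proof}
By bimodularity, $\omega\circ\Theta$ is continuous in both topologies for every $\omega\in\B(H)_*$. So $\Theta$ vanishes on $\K^{\infty,1}(N)$, and $[\Theta(T),\Theta(a)]=\Theta([T,a])=0$ for $T\in\bS(N)$ and $a\in N'$. If $N$ is biexact, extend each $\alpha_k$ to $\B(L^2(N))$ by Arveson's theorem, and take a point $\sigma$-weak cluster point of $(\Theta\beta_k\alpha_k)_k$.
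\end{proof}

\subsection{\bf Relative amenability and Popa's intertwining techniques}

Let $M$ be $\sigma$-finite, $p\in M$ a nonzero projection, and let $B\subset M$ and $A\subset pMp$ be with expectation. We say that $A$ is \textit{amenable relative to $B$} if there is a conditional expectation from $p\langle M,B\rangle p$ onto $A$ which is faithful and normal on $pMp$. The following reformulation is standard.

\begin{Lem}\label{lem-relamen}
Put $K:=L^2(M)p$. Then $A$ is amenable relative to $B$ if and only if the left action $M\to\cL(K_A)$ extends to a u.c.p.\ map $\Xi\colon\langle M,B\rangle\to\cL(K_A)$.
\end{Lem}
\begin{proof}
Let $\Phi$ be as in the definition, and use $E_A:=\Phi|_{pMp}$ to regard $L^2(A)\subset L^2(pMp)\subset K$. The vectors $x\zeta$, for $x\in Mp$ and $\zeta\in L^2(A)$, are total in $K$, and $\langle x\zeta,y\zeta'\rangle=\langle E_A(y^*x)\zeta,\zeta'\rangle$. So $\langle\Xi(Z)x\zeta,y\zeta'\rangle:=\langle\Phi(y^*Zx)\zeta,\zeta'\rangle$ defines the required map. Conversely, fix any faithful normal conditional expectation $E_A\colon pMp\to A$. The compression of $\Xi$ to $L^2(A)$ takes values in $\cL(L^2(A)_A)=A$ and equals $E_A$ on $pMp$.
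\end{proof}

Hence the expectation on $pMp$ can be prescribed, and relative amenability passes to subalgebras with expectation. An amenable $A$ is amenable relative to every $B$, because $\cL(K_A)$ is then injective.

Following \cite{HI15}, we write $A\preceq_MB$ if there are projections $e\in A$ and $f\in B$, a nonzero partial isometry $v\in eMf$, and a unital normal $*$-homomorphism $\theta\colon eAe\to fBf$ whose image is with expectation, such that $av=v\theta(a)$ for all $a\in eAe$.

\begin{Thm}[{\cite[Theorem 2]{BH16}}]\label{thm-intertwining}
We have $A\preceq_MB$ if and only if there is a normal $A$-bimodular completely positive map $\Phi\colon\langle M,B\rangle\to A$ with $\Phi(p)\neq0$.
\end{Thm}

\subsection{\bf Quasi-normalizers}

Let $M$ be $\sigma$-finite and $A\subset M$ with expectation $E_A$. For a faithful normal state $\varphi$ on $A$, the modular action of $\varphi\circ E_A$ preserves $A$, hence also $\cQ_M(A)$. So $\cQ_M(A)\subset M$ is with expectation by Takesaki's theorem. The same holds for $\cN_M(A)''$, $s\cN_M(A)''$ and $\mathcal{QN}_M(A)''$.

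We need Isono's weak relative Dixmier property. It is classical for semifinite $A$.

\begin{Thm}[{\cite[Theorem A]{Is25}}]\label{thm-Dixmier}
Let $A\subset\mathcal M$ be an inclusion with a faithful normal semifinite operator valued weight $E$. If $c\in\mathcal M$ is positive and $E(c)$ is bounded, then the $\sigma$-weakly closed convex hull of $\{ucu^*\mid u\in\cU(A)\}$ intersects $A'\cap\mathcal M$.
\end{Thm}

\begin{Lem}\label{lem-dominate}
For every $x\in\mathcal{QN}_M(A)\cup s\cN_M(A)$, there is a positive $d\in A'\cap\langle M,A\rangle$ such that $\rT(d)$ is bounded and $xe_Ax^*\leq d$.
\end{Lem}
\begin{proof}
Suppose first that $Ax\subset\sum_{i=1}^nx_iA$. Let $m\colon\M_{n,1}(A)\to M$ be given by $m(b):=\sum_ix_ib_i$. By the closed graph theorem, the map $A\to\M_{n,1}(A)/\ker m$ which sends $a$ to the preimage of $ax$ is bounded. So there is $C>0$ such that, for every $u\in\cU(A)$, we have $u^*x=m(b)$ for some $\|b\|\leq C$. Since $e_A$ commutes with $A$,
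$$u^*xe_Ax^*u\leq c:=C^2\sum_{i=1}^nx_ie_Ax_i^* .$$
Thus $xe_Ax^*\leq ucu^*$ for all $u\in\cU(A)$. Theorem \ref{thm-Dixmier}, applied to $E_A\circ\rT$, gives $d\in A'\cap\langle M,A\rangle$ in the closed convex hull of the elements $ucu^*$. Then $xe_Ax^*\leq d$, and $\rT(d)\leq\|\rT(c)\|$ by lower semicontinuity.

Suppose next that $x\in s\cN_M(A)$, with polar decomposition $x=v|x|$. Then $|x|\in A$ and $v\in s\cN_M(A)$. So $q:=vv^*\in A$, and $ve_Av^*$ commutes with $qAq$. Take partial isometries $w_n\in A$ such that $w_1=q$, $w_n^*w_n\leq q$, and $\sum_nw_nw_n^*$ is the central support of $q$ in $A$. Then $d:=\|x\|^2\sum_nw_nve_Av^*w_n^*$ commutes with $A$, dominates $xe_Ax^*$, and satisfies $\rT(d)\leq\|x\|^2$.
\end{proof}

\section{\bf Weak containment of standard forms}\label{sec-weak}

Throughout this section, $N$ has the W$^*$CBAP. We fix a net $(\psi_i)_{i\in I}$ as in the definition and put $C:=\sup_i\|\psi_i\|_{\rm cb}$.

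Let $\pi\colon N\to\B(H)$ be a unital normal representation and $\cD\subset\pi(N)'$ a von Neumann algebra. We call the pair $(\pi,\cD)$ \textit{admissible} if $\pi$ extends to a u.c.p.\ map $\Phi\colon\B(L^2(N))\to\cD'$. We write $\cA:=(\pi(N)\cup\cD)''$.

\subsection{\bf Approximation maps}

\begin{Lem}\label{lem-approx}
If $(\pi,\cD)$ is admissible, then $\Psi_i(x\otimes d):=\pi(\psi_i(x))d$ defines a normal map $\Psi_i\colon N\ovt\cD\to\cA$ with $\|\Psi_i\|_{\rm cb}\leq C$.
\end{Lem}
\begin{proof}
Write $\psi_i=\sum_{k=1}^n\omega_k(\cdot)y_k$ with $\omega_k\in N_*$ and $y_k\in N$. Then $\Psi_i=\sum_k\pi(y_k)(\omega_k\otimes\id)(\cdot)$ is well defined and normal.

By Wittstock's theorem, $\psi_i=V^*\sigma(\cdot)W$ for a representation $\sigma\colon N\to\B(H_1)$ and operators $V,W\colon L^2(N)\to H_1$ with $\|V\|\|W\|\leq C$. Let $H_2$ be the separated completion of $\B(L^2(N),H_1)\odot H$ for
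$$\langle S\otimes\xi,S'\otimes\xi'\rangle:=\langle\Phi(S'^*S)\xi,\xi'\rangle .$$
Since $\Phi$ takes values in $\cD'$, the formula $\rho(x\otimes d)(S\otimes\xi):=\sigma(x)S\otimes d\xi$ defines a representation of $N\otimes_{\max}\cD$ on $H_2$. Put $\widetilde V\xi:=V\otimes\xi$ and $\widetilde W\xi:=W\otimes\xi$. Then $\|\widetilde V\|\|\widetilde W\|\leq C$ and
$$\widetilde V^*\rho(x\otimes d)\widetilde W=\Phi(\psi_i(x))d=\Psi_i(x\otimes d).$$
So the composition of $\Psi_i$ with the canonical $*$-homomorphism $N\otimes_{\max}\cD\to N\ovt\cD$ has c.b.\ norm at most $C$. This homomorphism has $\sigma$-weakly dense range and $\Psi_i$ is normal, so Kaplansky's density theorem gives $\|\Psi_i\|_{\rm cb}\leq C$.
\end{proof}

The next lemma will take care of the coefficient algebra.

\begin{Lem}\label{lem-coefficient}
Let $B$ and $\cY$ be von Neumann algebras and $\pi\colon N\ovt B\to\cY$ a unital normal $*$-homomorphism. If $\pi|_N$ extends to a u.c.p.\ map $\B(L^2(N))\to\pi(B)'\cap\cY$, then $\pi$ extends to a u.c.p.\ map $\B(L^2(N))\ovt B\to\cY$.
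\end{Lem}
\begin{proof}
Represent $\cY\subset\B(H)$ and put $\cD:=(\pi(B)\cup\cY')''$. The pair $(\pi|_N,\cD)$ is admissible. Put
$$\kappa:=\id\otimes\pi|_B\colon\B(L^2(N))\ovt B\to\B(L^2(N))\ovt\cD .$$
The range of $\kappa$ commutes with $1\otimes\cY'$. For $x\in N\ovt B$ and $y\in\cY'$, normality gives
$$\Psi_i(\kappa(x)(1\otimes y))=\pi((\psi_i\otimes\id)(x))\,y ,$$
which converges $\sigma$-weakly to $\pi(x)y$. By Lemma \ref{lem-approx}, $\kappa(x)(1\otimes y)\mapsto\pi(x)y$ is therefore a well defined bounded $*$-homomorphism on the linear span of these elements. Extend it to a u.c.p.\ map $\Xi\colon\B(L^2(N))\ovt\cD\to\B(H)$. Then $\Xi\circ\kappa$ extends $\pi$, and its range commutes with $\cY'$.
\end{proof}

\subsection{\bf A substitute for weak compactness}

\begin{Pro}\label{pro-weak}
If $(\pi,\cD)$ is admissible, then there is a u.c.p.\ map $\Theta\colon\B(L^2(N))\to\B(L^2(\cA))$ whose range commutes with $\cD$ and $J\cD J$, and such that
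$$\Theta(x)=\pi(x)\quad\text{and}\quad\Theta(JxJ)=J\pi(x)J\qquad(x\in N).$$
\end{Pro}
\begin{proof}
Put $\cN:=N\ovt\cD$, and let $\widetilde\pi\colon N\odot\cD\to\cA$ be the product map. Let $\cR$ be the Groh--Raynaud ultrapower of $\cN$ for a cofinal ultrafilter $\cU$ on $I$. The adjoint of the bounded map $\cA_*\ni\omega\mapsto(\omega\circ\Psi_i)_i\in\cR_*$ is a normal map $\Psi\colon\cR\to\cA$ with
$$\Psi((X_i)_i)=\sigma\text{-weak}\lim_{i\to\cU}\Psi_i(X_i).$$
By Lemma \ref{lem-approx} and Kaplansky's theorem, $\|\Psi\|_{\rm cb}\leq C$.

Regard $N\odot\cD\subset\cR$ as constant families, and let $\cR_0$ be its $\sigma$-weak closure. Since $\Psi=\widetilde\pi$ on $N\odot\cD$, the restriction $\Psi|_{\cR_0}$ is a normal $*$-homomorphism onto $\cA$. Let $z$ be its central support in $\cR_0$, so that $\Psi$ identifies $\cR_0z$ with $\cA$. Under this identification, $\Psi|_{z\cR z}$ is a completely bounded projection from $z\cR z$ onto $\cR_0z$. By Theorem \ref{thm-projection}, we have as $\cR_0$-bimodules
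$$L^2(\cA)\prec L^2(z\cR z)=zL^2(\cR)z\subset L^2(\cN)^{\cU}.$$
It follows that, for all $X_k,Y_k\in N\odot\cD$,
\begin{equation}\label{eq-weak}
\Big\|\sum_k\widetilde\pi(X_k)J\widetilde\pi(Y_k)J\Big\|_{\B(L^2(\cA))}\leq\Big\|\sum_kX_kJY_kJ\Big\|_{\B(L^2(\cN))}.
\end{equation}
So $XJYJ\mapsto\widetilde\pi(X)J\widetilde\pi(Y)J$ is a bounded $*$-homomorphism on a $*$-algebra of operators on $L^2(\cN)=L^2(N)\otimes L^2(\cD)$. Extend it to a u.c.p.\ map on $\B(L^2(\cN))$, and let $\Theta$ be the restriction to $\B(L^2(N))\otimes1$. This algebra commutes with $1\otimes\cD$ and $1\otimes J\cD J$, so $\Theta$ has the required properties.
\end{proof}

\subsection{\bf A dichotomy for commuting representations}

\begin{Thm}\label{thm-dichotomy}
Let $N$ have the W$^*$CBAP and let $(\pi,\cD)$ be admissible. Then at least one of the following holds.
\begin{itemize}
\item[$\rm(a)$] There is a nonzero normal $N$-bimodular completely positive map $\B(L^2(N))\to\cD'$.
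\item[$\rm(b)$] The representation $\pi$ extends to a u.c.p.\ map $\bS(N)\to\cD'\cap\cA$.
\end{itemize}
If $N$ is biexact, then $\bS(N)$ can be replaced by $\B(L^2(N))$ in $\rm(b)$.
\end{Thm}
\begin{proof}
Take $\Theta$ as in Proposition \ref{pro-weak}. Suppose that $\Theta$ does not vanish on $\K(L^2(N))$. Its restriction to the compact operators extends to a nonzero normal completely positive map $\Theta_0$ on $\B(L^2(N))$. By normality, $\Theta_0$ is $N$-bimodular and its range commutes with $\cD$. Since $\cA$ acts faithfully on $H$, the ranges of the bounded $\cA$-module maps $v\colon H\to L^2(\cA)$ are total. Choose $v$ with $v^*\Theta_0(1)v\neq0$. Then $v^*\Theta_0(\cdot)v$ satisfies (a).

Suppose that $\Theta$ vanishes on $\K(L^2(N))$. By Lemma \ref{lem-boundary}, $\Theta(\bS(N))$ commutes with $J\pi(N)J$. It also commutes with $J\cD J$, so it lies in $(J\cA J)'=\cA$. Since it commutes with $\cD$, we get (b). The last assertion follows from the second part of Lemma \ref{lem-boundary}.
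\end{proof}

\section{\bf Proof of Theorem \ref{thmA}}\label{Preliminaries-end}

\subsection{\bf Bimodule maps which detect quasi-normalizers}\label{sec-detect}

In this subsection, $M$ is any $\sigma$-finite von Neumann algebra, $p\in M$ is a nonzero projection, and $A\subset M_p:=pMp$ is with expectation $E_A$. Put
$$P:=\cQ_{M_p}(A),\qquad K:=L^2(M)p,\qquad L:=L^2(M_p),\qquad H_0:=K\otimes_AL .$$
Thus $K$ and $H_0$ are $M$-$M_p$-bimodules.

\begin{Lem}\label{lem-detect}
Let $Y\in\cL(K_A)$. If $Y\otimes1$ commutes with all bounded $M$-$M_p$-bimodule maps on $H_0$, then $Y\in\cL(K_P)$.
\end{Lem}
\begin{proof}
Write $M_1:=\langle M_p,A\rangle$ and $e:=e_A$. Fix $x\in\mathcal{QN}_{M_p}(A)\cup s\cN_{M_p}(A)$. We have to prove that $Y(\xi x)=(Y\xi)x$ for all $\xi\in K$. By Lemma \ref{lem-dominate}, applied to $x$ and $x^*$, there are positive $d,d'\in A'\cap M_1$ such that $\rT(d)$ and $\rT(d')$ are bounded and
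$$xex^*\leq d,\qquad x^*ex\leq d'.$$
Let $s$ and $s'$ be their supports. Then $K_0:=sL$ is an $A$-bimodule.

\medskip
\noindent{\bf Step 1.} \textit{If $K_1$ is isomorphic to an $A$-subbimodule of $K_0$, then every bounded $M$-$A$-bimodule map $G\colon K\otimes_AK_1\to K$ satisfies $YG=G(Y\otimes1)$.}

Extending $G$ by zero, we may assume $K_1=K_0$. By the inequality in \eqref{eq-CS}, the formula
$$y\otimes\eta\mapsto\rT(d^{1/2}ye)\eta\qquad(y\in M_p,\ \eta\in L)$$
defines a bounded $A$-$M_p$-bimodule map $L\otimes_AL\to L$. Let $S$ be its restriction to $K_0\otimes_AL$, and let $\iota\colon L^2(A)\to L$ be the inclusion. The equality in \eqref{eq-CS} shows that $S(1\otimes\iota)=d^{1/2}$ on $K_0=K_0\otimes_AL^2(A)$. The composition
$$R\colon K\otimes_AL\xrightarrow{\ 1\otimes S^*\ }K\otimes_AK_0\otimes_AL\xrightarrow{\ G\otimes1\ }K\otimes_AL$$
is a bounded $M$-$M_p$-bimodule map. With $D:=YG-G(Y\otimes1)$, the assumption gives
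$$0=[Y\otimes1,R]=(D\otimes1)(1\otimes S^*).$$
Composing with $1\otimes\iota^*$ on the left, we get $D(1\otimes d^{1/2})=0$. Since $1\otimes d^{1/2}\colon K\otimes_AL\to K\otimes_AK_0$ has dense range, $D=0$.

\medskip
\noindent{\bf Step 2.} \textit{Construction of $K_1$ and $G$.}

Let $X$ be the linear span of $AxA$. For $y\in X$, the operators $yey^*$ and $y^*ey$ are dominated by multiples of $d$ and $d'$ respectively. So there are unique $r(y)\in sM_1e$ and $l(y)\in eM_1s'$ such that
$$ye=d^{1/2}r(y),\qquad ey=l(y)d'^{1/2}.$$
By uniqueness, $r$ and $l$ are linear and $A$-bimodular. Let $K_1\subset eL^2(M_1)s'$ be the closed span of the vectors $\zeta\, l(y)$, where $\zeta\in L^2(A)=eL^2(M_1)e$ and $y\in X$. This is an $A$-bimodule. The space $K\otimes_AK_1$ is the separated completion of $K\odot X$ for
$$\langle\xi\otimes y,\xi'\otimes y'\rangle=\langle\xi\,\rT(l(y)l(y')^*),\xi'\rangle ;$$
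note that $\rT$ implements the identification $eM_1e=A$. Since $y=\rT(l(y)d'^{1/2})$, the inequality in \eqref{eq-CS} gives, for $y_1,\dots,y_n\in X$,
$$[y_iy_k^*]_{i,k}\leq\|\rT(d')\|\,\big[\rT(l(y_i)l(y_k)^*)\big]_{i,k}.$$
Hence $G(\xi\otimes y):=\xi y$ defines a bounded $M$-$A$-bimodule map $K\otimes_AK_1\to K$. Once Step 1 applies to $K_1$, evaluating $YG=G(Y\otimes1)$ at $\xi\otimes x$ finishes the proof.

\medskip
\noindent{\bf Step 3.} \textit{The bimodule $K_1$ embeds in $K_0$.}

The map $F:=E_A(\rT(d^{1/2}\,\cdot\,d^{1/2}))\colon M_1\to A$ is normal, completely positive and $A$-bimodular, and its support is $s$. Let $z$ be the support of the central element $F(1)\in A$. Then $As\cong Az$, and $F|_{sM_1s}$ is $F(1)$ times a faithful normal conditional expectation onto $As$. Multiply the corresponding inclusion $L^2(Az)\subset L^2(sM_1s)$ by $F(1)^{1/2}$. This gives a bounded $A$-bimodule map $j\colon L^2(A)\to sL^2(M_1)s$ such that
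$$\langle j(\zeta)Z,j(\zeta')\rangle=\langle\zeta F(Z),\zeta'\rangle\qquad(Z\in M_1).$$
For $y,y'\in X$ we have $F(r(y)r(y')^*)=E_A(yy'^*)$ and $l(y)d'l(y')^*=E_A(yy'^*)e$. Therefore
$$\Big\|\sum_ij(\zeta_i)r(y_i)\Big\|^2=\sum_{i,k}\langle\zeta_iE_A(y_iy_k^*),\zeta_k\rangle=\Big\|\Big(\sum_i\zeta_il(y_i)\Big)d'^{1/2}\Big\|^2 .$$
Right multiplication by $d'^{1/2}$ is bounded and injective on $eL^2(M_1)s'$. So $\zeta\,l(y)\mapsto j(\zeta)r(y)$ extends to a bounded injective $A$-bimodule map from $K_1$ to $sL^2(M_1)e=K_0$. Its polar part is the required embedding.
\end{proof}

To produce operators $Y$ as above, we add a free Haar unitary. Consider the amalgamated free product \cite{Ue98}
$$Q:=M_p*_A(A\ovt L\Z),$$
with its canonical expectations onto $M_p$ and $A$. The latter is again denoted by $E_A$. Let $t\in L\Z$ be the generating unitary. Put
$$H:=K\otimes_AL^2(Q)=H_0\otimes_{M_p}L^2(Q),$$
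and let $V\colon K\to H$ be the $M$-$A$-bimodular isometry $V\xi:=\xi\otimes1$. Let $\cA\subset\B(H)$ be the von Neumann algebra generated by the left action of $M$ and the right action of $Q$.

\begin{Lem}\label{lem-free}
We have $V^*(\cA\cap\cL(H_Q))V\subset\cL(K_P)$.
\end{Lem}
\begin{proof}
Let $Z\in\cA\cap\cL(H_Q)$ and put $Y:=V^*ZV\in\cL(K_A)$. The operator $Z$ commutes with the right action of $Q$, and with every bounded $M$-$Q$-bimodule map on $H$. Since $t$ commutes with $A$, the unitary $\xi\otimes y\mapsto\xi\otimes ty$ is such a map. Hence $Z$ commutes with the unitary $U$ given by $U(\xi\otimes y):=\xi\otimes tyt^*$. As $UV=V$, the range of $ZV$ consists of $U$-fixed vectors.

Let $y\in M_p$ with $E_A(y)=0$. By freeness, $E_A(t^nyt^{-n}y^*)=0$ for $n\neq0$. So the vectors $U^n(\xi\otimes y)$, $n\in\Z$, are pairwise orthogonal, and $\xi\otimes y$ is orthogonal to all $U$-fixed vectors. These vectors $\xi\otimes y$ are total in $H_0\ominus VK$. If $e_0$ is the projection from $H$ onto $H_0$, it follows that $e_0ZV=VY$. Both $Z$ and $e_0$ commute with the right action of $M_p$, so
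$$e_0Z|_{H_0}=Y\otimes1 .$$

Let $R$ be a bounded $M$-$M_p$-bimodule map on $H_0$. Then $R\otimes1$ is an $M$-$Q$-bimodule map on $H=H_0\otimes_{M_p}L^2(Q)$, which commutes with $e_0$ and restricts to $R$ on $H_0$. It commutes with $Z$, so $R$ commutes with $Y\otimes1$. We conclude by Lemma \ref{lem-detect}.
\end{proof}

\subsection{\bf Proof of Theorem \ref{thmA}}

We keep the notation of Subsection \ref{sec-detect}, now with $M=N\ovt B$. Recall that $\langle M,B\rangle=\B(L^2(N))\ovt B$.

\begin{Thm}\label{thm-general}
Assume that $N$ has the W$^*$CBAP, that $A$ is amenable relative to $B$, and that $A\not\preceq_MB$. Then the left action of $N$ on $K$ extends to a u.c.p.\ map $\bS(N)\to B'\cap\cL(K_P)$. If $N$ is biexact, it extends to a u.c.p.\ map $\B(L^2(N))\to B'\cap\cL(K_P)$.
\end{Thm}
\begin{proof}
Let $\pi$ be the left action of $M$ on $H$, and let $\cD$ be the von Neumann algebra generated by $\pi(B)$ and the right action of $Q$. Then $\cD'=\pi(B)'\cap\cL(H_Q)$ and $(\pi(N)\cup\cD)''=\cA$. Take $\Xi$ as in Lemma \ref{lem-relamen}. The map $T\mapsto\Xi(T\otimes1_B)\otimes1_{L^2(Q)}$ shows that $(\pi|_N,\cD)$ is admissible.

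We exclude case (a) of Theorem \ref{thm-dichotomy}. Suppose that $\Phi\colon\B(L^2(N))\to\cD'$ is a nonzero normal $N$-bimodular completely positive map. Its minimal Stinespring dilation has the form $\Phi(T)=W^*(T\otimes1)W$ with $W\colon H\to L^2(N)\otimes H'$. Since $\pi(B)$ commutes with the range of $\Phi$, there is a normal representation $\pi'$ of $B$ on $H'$ with $W\pi(b)=(1\otimes\pi'(b))W$. So
$$\widetilde\Phi:=W^*(\id\otimes\pi')(\cdot)W$$
is a normal completely positive map on $\B(L^2(N))\ovt B$ with $\widetilde\Phi(T\otimes b)=\Phi(T)\pi(b)$. By normality, it is $M$-bimodular and takes values in $\cL(H_Q)$.

Let $V_0$ be the restriction of $V$ to $L^2(A)\subset K$. It is $A$-bimodular, so $V_0^*\widetilde\Phi(\cdot)V_0$ is a normal $A$-bimodular completely positive map from $\langle M,B\rangle$ to $A$. Its value at $p$ is $V_0^*\Phi(1)V_0$. This is nonzero, because $\Phi(1)$ is a nonzero positive $M$-$Q$-bimodule map and the range of $V_0$ generates $H$ as an $M$-$Q$-bimodule. Theorem \ref{thm-intertwining} gives $A\preceq_MB$, a contradiction.

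Thus case (b) holds, and we get a u.c.p.\ extension of $\pi|_N$ with values in $\pi(B)'\cap\cA\cap\cL(H_Q)$. It is defined on $\bS(N)$, and on $\B(L^2(N))$ in the biexact case. Its compression by $V$ is the required map, by Lemma \ref{lem-free} and the $M$-modularity of $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Suppose that $A\not\preceq_MB$. By Theorem \ref{thm-general} and Lemma \ref{lem-coefficient}, the left action $M\to\cL(K_P)$ extends to a u.c.p.\ map $\langle M,B\rangle\to\cL(K_P)$. By Lemma \ref{lem-relamen}, $P$ is amenable relative to $B$.
\end{proof}

\subsection{\bf Proofs of Corollary \ref{corB} and Theorem \ref{thmC}}

We use a variant of the comultiplication argument of Popa and Vaes \cite[Proposition 3.2]{PV12}.

\begin{Lem}\label{lem-transfer}
Let $B_0\subset M_0$ be an inclusion of $\sigma$-finite von Neumann algebras with expectation, and let $M=N\ovt B$ be as in Theorem \ref{thmA}. Suppose that $\langle M_0,B_0\rangle$ is realized as a unital von Neumann subalgebra of $\langle M,B\rangle$, with a faithful normal conditional expectation $F$, so that $M_0\subset M$ and $F(M)=M_0$. Then the alternative in Theorem \ref{thmA} holds for $B_0\subset M_0$.
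\end{Lem}
\begin{proof}
Let $A\subset pM_0p$ be with expectation and amenable relative to $B_0$. Composing with $F$, we see that $A\subset pMp$ is with expectation and amenable relative to $B$. If $A\preceq_MB$, then restricting the map of Theorem \ref{thm-intertwining} to $\langle M_0,B_0\rangle$ gives $A\preceq_{M_0}B_0$. Otherwise $\cQ_{pMp}(A)$ is amenable relative to $B$, and so is its subalgebra $\cQ_{pM_0p}(A)$, which is with expectation. Restrict the resulting conditional expectation to $p\langle M_0,B_0\rangle p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
(1) Put $B_0:=C_{\varphi_B}(B)$ and $M_0:=C_{\varphi_N\otimes\varphi_B}(N\ovt B)$, and let $(\lambda_t)_t$ be the canonical unitaries in $B_0$. The conditional expectation $xb\mapsto\varphi_N(x)b$, for $x\in N$ and $b\in B_0$, identifies $L^2(M_0)=L^2(N)\otimes L^2(B_0)$ as right $B_0$-modules. Hence $\langle M_0,B_0\rangle=\B(L^2(N))\ovt B_0$, and in this picture $M_0$ is generated by $N\otimes1$, $1\otimes B$ and the unitaries $\Delta_{\varphi_N}^{it}\otimes\lambda_t$.

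By almost periodicity, $\Delta_{\varphi_N}^{it}=\sum_{s\in\Lambda}e^{ist}P_s$ for a subgroup $\Lambda\subset\R$ and pairwise orthogonal projections $P_s$. The spaces $N_s:=\{x\in N\mid\sigma_t^{\varphi_N}(x)=e^{ist}x\text{ for all }t\}$ span a $\sigma$-weakly dense subspace of $N$. Regard $\Lambda$ as a discrete group acting on $B_0$ by the dual action. The crossed product $\widehat B:=B_0\rtimes\Lambda$ is $\sigma$-finite, and its canonical unitaries $w_s$ commute with $B$ and satisfy $w_s\lambda_tw_s^*=e^{-ist}\lambda_t$. Put
$$M:=N\ovt\widehat B,\qquad W:=\sum_{s\in\Lambda}P_s\otimes w_s\in\B(L^2(N))\ovt\widehat B=\langle M,\widehat B\rangle .$$
We embed $\langle M_0,B_0\rangle$ in $\langle M,\widehat B\rangle$ by $\Ad W$. For $x\in N_s$ and $b\in B$, this map is given by
$$x\otimes1\mapsto x\otimes w_s,\qquad1\otimes b\mapsto1\otimes b,\qquad\Delta_{\varphi_N}^{it}\otimes\lambda_t\mapsto1\otimes\lambda_t .$$
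So $WM_0W^*\subset M$. The map $F:=\Ad W\circ(\id\otimes E_{B_0})\circ\Ad W^*$ is a faithful normal conditional expectation onto the image of the embedding. For $x\in N_s$, $r\in\Lambda$ and $b\in B_0$, we have
$$W^*(x\otimes w_rb)W=\sum_{k\in\Lambda}xP_k\otimes w_{k+s}^*w_rbw_k,\qquad w_{k+s}^*w_rbw_k\in w_{r-s}B_0 .$$
Hence $F(x\otimes w_rb)=\delta_{r,s}\,x\otimes w_sb\in WM_0W^*$. Thus $F(M)=WM_0W^*$, and Lemma \ref{lem-transfer} applies.

(2) The algebra $L\Gamma$ has the W$^*$CBAP, and it is biexact by \cite{DP23}. Let $\alpha$ be the action and $M_0:=B\rtimes\Gamma$, with canonical unitaries $u_g$. We have $\langle M_0,B\rangle=\B(\ell^2(\Gamma))\ovt B$, where $b\in B$ acts as $\sum_ge_{g,g}\otimes\alpha_{g^{-1}}(b)$ and $u_h$ acts as $\lambda_h\otimes1$. Put $M:=L\Gamma\ovt M_0$ and $W:=\sum_ge_{g,g}\otimes u_g\in\B(\ell^2(\Gamma))\ovt M_0$. Then $\Ad W$ sends $bu_h$ to $\lambda_h\otimes bu_h$. The conditional expectation $F:=\Ad W\circ(\id\otimes E_B)\circ\Ad W^*$ satisfies $F(\lambda_h\otimes bu_k)=\delta_{h,k}\lambda_h\otimes bu_h$. Again Lemma \ref{lem-transfer} applies.
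\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Suppose that $A\subset M:=N\ovt B$ is a Cartan subalgebra. Assume first that $A\preceq_MB$, with $e,f,v,\theta$ as in the definition, and put $D:=\theta(Ae)'\cap fBf$. Then $v^*v\in\theta(Ae)'\cap fMf=N\ovt D$, and $v(N\ovt D)v^*\subset(Ae)'\cap eMe=Ae$. So $v^*v$ is a nonzero abelian projection in $N\ovt D$. This forces $N$ to have a type I direct summand, which contradicts proper proximality.

Hence $A\not\preceq_MB$. We apply Theorem \ref{thm-general} with $p=1$. Since $P=M$, we have $B'\cap\cL(K_P)=B'\cap M=N\ovt\mathcal Z(B)$. Composing with a slice map onto $N$, we get a conditional expectation $\bS(N)\to N$. This again contradicts proper proximality.
\end{proof}

\subsection{\bf Sharpness of the assumptions}\label{sec-sharp}

The W$^*$CBAP cannot be omitted from Theorem \ref{thmA}. Indeed $L(\Z^2\rtimes\mathrm{SL}_2(\Z))$ is non-amenable and biexact \cite{Oz08,DP23}, and $L(\Z^2)$ is a Cartan subalgebra of it. We end with two further examples.

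\begin{Exa}[One-sided quasi-normalizers]
Let $\Sigma:=\bigoplus_\Z\Z/2\Z$, and let $\Gamma_1$ and $\Gamma_2$ be two copies of the lamplighter group $\Sigma\rtimes\Z$. Put
$$\Gamma:=\Gamma_1*_\Z\Gamma_2=(\Sigma*\Sigma)\rtimes\Z,\qquad N:=L\Gamma .$$
The group $\Gamma$ is non-amenable. It is weakly amenable, because free products of amenable groups are \cite{BP93}, and crossed products by $\Z$ preserve the completely bounded approximation property \cite{SS97}. Since $\Z$ is malnormal in $\Gamma_k$, the inclusion $L\Z\subset L\Gamma_k$ is mixing. An amalgamated free product of two amenable tracial algebras over a subalgebra which is mixing in both is biexact \cite{TY25}. So $N$ satisfies the assumptions of Theorem \ref{thmA}.

Take $B:=\M_3$ with matrix units $(e_{i,k})_{i,k=0}^2$, and consider the diagonal subalgebra $A:=L\Z\oplus L\Gamma_1\oplus L\Gamma_2\subset N\ovt B$. It is diffuse and amenable, so $A\not\preceq B$. We have $e_{k,0}A\subset Ae_{k,0}$ for $k=1,2$. But $A$, $e_{1,0}$ and $e_{2,0}$ generate $N\ovt B$, which is not amenable relative to $B$. Thus Theorem \ref{thmA} fails if only one of the two inclusions defining $\mathcal{QN}$ is required.
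\end{Exa}

\begin{Exa}[States which are not almost periodic]
Let $N:=L\F_2$ and $\varphi_N:=\tau(h\,\cdot\,)$, where $h\in N$ is positive and invertible, $\tau(h)=1$, and the spectral measure of $h$ is absolutely continuous. Let $(B,\varphi_B)$ be arbitrary, and realize $M_0\subset\langle M_0,B_0\rangle=\B(L^2(N))\ovt B_0$ as in the proof of Corollary \ref{corB}(1). The unitaries
$$v_t:=h^{-it}\Delta_{\varphi_N}^{it}\otimes\lambda_t=Jh^{it}J\otimes\lambda_t\in M_0$$
commute with $N$, and they generate the copy of $L\R$ associated with $\tau\otimes\varphi_B$. Take a nonzero projection $p\in\{v_t\}_t''$ of finite trace, and put $A:=\{v_t\}_t''\,p$.

Since $h^{it}\to0$ weakly as $t\to\infty$, we have $v_t(k\otimes1)v_t^*\to0$ $\sigma$-weakly for every $k\in\K(L^2(N))$. Let $\Phi\colon\langle M_0,B_0\rangle\to A$ be a normal $A$-bimodular completely positive map. As $A$ is abelian,
$$\Phi(p(k\otimes1)p)=\Phi(pv_t(k\otimes1)v_t^*p)\to0 .$$
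Letting $k$ increase to $1$, we get $\Phi(p)=0$. So $A\not\preceq_{M_0}B_0$.

On the other hand, $\cN_{pM_0p}(A)''$ contains $Np$. A conditional expectation $E$ from $p\langle M_0,B_0\rangle p$ onto $Np\cong N$ would give a conditional expectation $T\mapsto E(p(T\otimes1)p)$ from $\B(L^2(N))$ onto $N$, which is impossible. Thus both alternatives fail, even when $B$ is a type III$_1$ factor.
\end{Exa}

\end{document}
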